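\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Indices of log canonical singularities]
{A short proof of Fujino's theorem on the indices of log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
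\newtheorem{exmp}[thm]{Example}
\newtheorem*{notation2}{Notation}

\begin{document}

\begin{abstract}
Fujino showed that the index of a log canonical pair with standard
coefficients, at a point which is a log canonical center, is controlled by the
birational automorphisms of varieties with trivial canonical class. We give a
short proof. We choose a dlt model whose fiber over the point is a union of
boundary components, and we compare the minimal centers in this fiber by means
of a vector field. The Minimal Model Program is run only once, to construct the
model.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{se0}

The aim of this paper is to simplify the proof of the main theorem of
\cite{F2}. That theorem concerns the index of a log canonical pair at a point
which is a log canonical center. For surfaces, the possible values are
classically known to be $1,2,3,4$ and $6$. Ishii \cite{I} found the values for
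isolated threefold singularities, and Fujino extended her result as follows
(see Corollary \ref{maincor} and Example \ref{cone}).

\begin{thm}[Fujino]\label{thmi1}
Consider three dimensional log canonical pairs $(P\in X,\Delta)$ with standard
coefficients for which $P$ is a log canonical center. Their indices at $P$ are
exactly the positive integers $r\ne 60$ with $\varphi(r)\leq 20$, where
$\varphi$ is the Euler function. If $P$ lies on a log canonical center of
positive dimension, then the index belongs to $\{1,2,3,4,6\}$.
\end{thm}

This is a special case of a theorem in arbitrary dimension. Its statement
involves an invariant $\mu\in\{0,\dots,n-1\}$ of the singularity (Definition
\ref{defofmu}), and sets of integers $I_l$ and $I'_l$ which record how
self-maps act on the volume forms of $l$-dimensional varieties with trivial
canonical class (Definition \ref{sets}). Fujino's conjectures $(F_l)$ and
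$(F'_l)$ say that these sets are finite.

\begin{thm}[{\cite[Theorem 4.20]{F2}}]\label{thmi2}
Assume the log Minimal Model Program in dimension $n$. Let $r$ be the index of
an $n$-dimensional log canonical pair $(P\in X,\Delta)$ with standard
coefficients for which $P$ is a log canonical center. Then $r\in I_\mu$ if
$\mu\leq n-2$, and $r\in I'_{n-1}$ if $\mu=n-1$. Hence $(F'_{n-1})$ and $(F_l)$
for $l\leq n-2$ imply that $r$ is bounded in terms of $n$.
\end{thm}

The only case of the Minimal Model Program that we use is now known, so the
first assumption can be dropped (Remark \ref{uncond}).

Following \cite{I} and \cite{F2}, we view $r$ as the order of a character of the
Galois group of the index $1$ cover. The group may permute the minimal log
canonical centers of a dlt model, and the difficulty is to identify these
centers with one another. Fujino does this with relative connectedness lemmas
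and with the admissible sections of \cite{F1}, and he treats $\mu=n-1$ by a
separate equivariant Minimal Model Program. The shortest earlier route that we
know is through Koll\'ar's theorem that minimal centers are
$\mathbb P^1$-linked, compatibly with residues \cite[Theorem 10 and Proposition
14]{K1}. Its proof is an induction over a base, with \'etale localization. At
each stage where the boundary is disconnected, it applies a torsion-freeness
theorem for higher direct images, runs a new Minimal Model Program, follows the
boundary through the flips with the Koll\'ar--Shokurov connectedness theorem,
and analyzes the resulting Mori fiber space.

Koll\'ar's theorem is more general than what is needed here. We replace all of
these steps by two observations.
\begin{enumerate}
\item[(a)] After a small change in the usual construction of a dlt model, the
\emph{whole} fiber over the point is a union of boundary components (Lemma
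\ref{model}). This union is projective, and connected by Zariski's Main
Theorem. So no relative statement has to be proved.
\item[(b)] If $(S,\Theta)$ is a projective dlt pair with $K_S+\Theta\sim 0$ and
$\Theta$ is disconnected, then Hodge symmetry gives a vector field vanishing
along $\Theta$. Hence $\bG_m$ acts on $S$, and $\Theta$ consists of the two
ends of the general orbits (Lemma \ref{key}).
\end{enumerate}

We have not found the argument (b) in the literature, although torus actions on
$\mathbb P^1$-links are familiar (see, for example, \cite{A+}), and the exact
sequence with which it starts also appears in \cite{K1}. In (a), the control of
a fiber by an anti-nef exceptional divisor is borrowed from work on pairs which
are not log canonical; see \cite{OX} and especially \cite[Theorem 1.6]{FH}. The
remaining ingredients are not new. The induction in Proposition \ref{link}
follows \cite[Lemma 4.15]{F2} and \cite[Theorem 10]{K1}. The use of residues up
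to sign in place of admissible sections is due to Koll\'ar \cite{K1}; it is
applied to indices in \cite{FMM}.

The paper is arranged as follows. Section \ref{se1} recalls adjunction and
proves (a). Section \ref{se2} proves (b) and compares minimal centers. Section
\ref{se3} defines $I_l$ and $I'_l$ and lists their known values. The main
theorem is proved in Section \ref{se4}. Section \ref{se5} gives two examples,
and Section \ref{se6} discusses analytic germs.

\begin{notation2}
(1) Varieties are irreducible and defined over $\bC$. Our terminology for pairs
is that of \cite{KM}, and lc stands for log canonical.

(2) By the log MMP we mean the one for $\bQ$-factorial dlt pairs.

(3) Statements of \cite{F2} are numbered as in the arXiv version. None of them
is used in our proofs.
\end{notation2}

\section{Preliminaries}\label{se1}

We begin with standard facts on dlt pairs, and then construct our model.

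\begin{notation}
Let $(X,\Delta)$ be a pair. Its \emph{index} at $P$ is the least $r>0$ for which
$r(K_X+\Delta)$ is Cartier near $P$. The \emph{standard coefficients} are $1$
and the numbers $1-1/m$ with $m$ a positive integer. For a prime divisor $F$
over $X$, we write $A(F)=1+a(F,X,\Delta)$ for its log discrepancy. If $A\geq 0$,
then an \emph{lc center} is the center on $X$ of some $F$ with $A(F)=0$. An lc
pair is \emph{dlt} if it is simple normal crossing (snc, for short) on an open
set which meets every lc center \cite[Definition 2.37 and Theorem 2.44]{KM}.
\end{notation}

\begin{defn}
A \emph{volume form} of a pair $(Z,E)$ is a rational differential form $\omega$
of top degree with $\dv\omega=-E$. If there is one, then $E$ is integral and
$A(F)=1+\ord_F\omega$ for every prime divisor $F$ over $Z$.
\end{defn}

\begin{rem}[Adjunction]\label{adj}
Let $(Z,E)$ be a dlt pair with a volume form $\omega$. We use adjunction in the
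following form (\cite[Proposition 3.9.2]{F3}, \cite[Theorems 4.16 and
4.19]{K2}).
\begin{enumerate}
\item[(1)] The lc centers of $(Z,E)$ are the irreducible components of the
intersections of one or more components of $E$.
\item[(2)] Every component $S$ of $E$ is normal, and the Poincar\'e residue
$\Res_S\omega$ is a volume form of a dlt pair $(S,\Theta)$. The lc centers of
$(S,\Theta)$ are those of $(Z,E)$ which are strictly contained in $S$.
\end{enumerate}
By repeating (2), every lc center $W$ becomes a dlt pair with a volume form
$\omega_W$. Since $(Z,E)$ is snc at the generic point of $W$, the order in
which the residues are taken affects only the sign of $\omega_W$. If $W$ is
minimal with respect to inclusion, then its boundary is zero and its log
discrepancies are positive integers. Thus $W$ has canonical singularities and
$K_W\sim 0$.
\end{rem}

We also need the negativity lemma \cite[Lemma 3.39]{KM}. Let $f$ be a proper
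birational morphism of normal varieties, and let $C$ be an exceptional
$\bQ$-Cartier divisor such that $-C$ is $f$-nef. Then $C\geq 0$, and every fiber
of $f$ which meets $\Supp C$ is contained in it.

\begin{lem}\label{model}
Assume the log MMP in dimension $n\geq 2$. Let $(X,\Delta)$ be an affine lc pair
of dimension $n$, and let the point $P$ be an lc center. Then there is a
projective birational morphism $f':X'\to X$ with the following properties, where
$\Delta'$ is the sum of the strict transform of $\Delta$ and all the exceptional
prime divisors.
\begin{enumerate}
\item[(1)] $(X',\Delta')$ is dlt and $K_{X'}+\Delta'={f'}^*(K_X+\Delta)$.
\item[(2)] ${f'}^{-1}(P)$ is a union of components of $\lfloor\Delta'\rfloor$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a projective log resolution $h:V\to X$ of $(X,\Delta)$ such that
$\fm_P\cO_V=\cO_V(-M)$ for a divisor $M$. This divisor is exceptional since
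$n\geq 2$. Let $B$ be the sum of $h^{-1}_*\Delta$ and all the exceptional prime
divisors. Then $K_V+B=h^*(K_X+\Delta)+N$, where $N$ is effective and
exceptional.

Let $u$ be a general linear combination of generators of $\fm_P$. Then
$h^*\dv u=H+M$, where $H$ is a general member of a free linear system. Fix a
rational number $0<\varepsilon<1$ so small that every component of $N$ has a
positive coefficient in $N-\varepsilon M$. The pair $(V,B+\varepsilon H)$ is dlt
by Bertini's theorem, and
\begin{equation}\label{eq1}
K_V+B+\varepsilon H=h^*(K_X+\Delta+\varepsilon\dv u)+N-\varepsilon M.
\end{equation}
Run the log MMP for this pair over $X$, and let $f':X'\to X$ be the resulting
minimal model. Let $\Delta',H',M',N'$ be the push-forwards of $B,H,M,N$. The
equality \eqref{eq1} pushes forward to $X'$.

The exceptional divisor $N'-\varepsilon M'$ is $f'$-nef, so it is $\leq 0$ by
the negativity lemma. By the choice of $\varepsilon$, this forces $N'=0$. Hence
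$K_{X'}+\Delta'={f'}^*(K_X+\Delta)$. Since $(X',\Delta'+\varepsilon H')$ is
$\bQ$-factorial and dlt, so is $(X',\Delta')$. This proves (1).

If $M'$ were zero, then \eqref{eq1} on $X'$ would show that
$(X,\Delta+\varepsilon\dv u)$ is lc. This is false, because $u$ vanishes at the
lc center $P$. Thus $\emptyset\ne\Supp M'\subset {f'}^{-1}(P)$. As $-M'$ is
$f'$-nef, the negativity lemma gives $\Supp M'={f'}^{-1}(P)$. This proves (2).
\end{proof}

\begin{rem}\label{uncond}
The log MMP is used nowhere else, and the model $X'$ exists unconditionally by
two theorems of Birkar (compare the proof of \cite[Theorem 1.1]{FH}). Consider
an MMP with scaling of an ample divisor for a $\bQ$-factorial dlt pair which is
projective and birational over $X$.
\begin{enumerate}
\item[(i)] If the log canonical divisor is $\bQ$-linearly equivalent over $X$
to an exceptional divisor, then the positive part of the latter is contracted
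after finitely many steps \cite[Theorem 3.5]{B}.
\item[(ii)] If the boundary can be increased to give an lc pair whose log
canonical divisor is $\bQ$-linearly trivial over $X$, then the MMP terminates
\cite[Theorem 1.1]{B}.
\end{enumerate}
Choose $\varepsilon$ so that also $\varepsilon M\leq B$. By (i), we reach a
model $V_1$ on which $N$ is contracted. Over $X$ we then have
$K_{V_1}+B_1\sim_\bQ 0$ and
$K_{V_1}+B_1+\varepsilon H_1\sim_\bQ K_{V_1}+B_1-\varepsilon M_1$. So we can
finish by applying (ii) to $(V_1,B_1-\varepsilon M_1)$.
\end{rem}

\section{Connectedness and Vector Fields}\label{se2}

In this section, we compare the minimal lc centers of a dlt pair with a volume
form. We use two classical facts on algebraic groups.
\begin{itemize}
\item For a projective variety $S$, the group scheme $\Aut(S)$ is locally of
finite type, and its Lie algebra is the space of derivations of $\cO_S$
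\cite{MaO}.
\item If a connected solvable linear algebraic group $\Gamma$ acts on a variety
$S$, then the rational quotient $S\dashrightarrow R$ has a rational section
\cite[Theorems 2 and 10]{R}. So if a very general point has trivial stabilizer,
then $S$ is equivariantly birational to $\Gamma\times R$.
\end{itemize}

\begin{defn}
Let $(Z,E)$ be a dlt pair with a volume form $\omega$. Two lc centers $W$ and
$W'$ are \emph{linked} if there is a birational map $\psi:W'\dashrightarrow W$
with $\psi^*\omega_W=\pm\omega_{W'}$. This is an equivalence relation.
\end{defn}

\begin{lem}\label{key}
Let $(S,\Theta)$ be a projective dlt pair with a volume form $\omega$. If
$\Theta$ has more than one connected component, then it is the disjoint union
of two prime divisors, and they are linked.
\end{lem}

\begin{proof}
\emph{Step 1: a vector field.}
Put $d=\dim S$. Since $K_S=-\Theta$, there is an exact sequence
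$$
0\to\cO_S(K_S)\to\cO_S\to\cO_\Theta\to 0 .
$$
As $h^0(\cO_\Theta)\geq 2$, we get $H^1(S,\cO_S(K_S))\ne 0$. The variety $S$ has
rational singularities \cite[Theorem 5.22]{KM}, and in particular it is
Cohen--Macaulay. So Serre duality gives
$H^{d-1}(\tilde S,\cO_{\tilde S})=H^{d-1}(S,\cO_S)\ne 0$ for a projective
resolution $\tilde S$. By Hodge symmetry, there is a non-zero regular
$(d-1)$-form $\eta$ on $\tilde S$, and hence on the smooth locus of $S$.

Define a vector field $v\ne 0$ on the smooth locus by $\iota_v\omega=\eta$. It is
regular because $\omega$ has no zeros, and it vanishes along $\Theta$ because
$\omega$ has poles there. Since $S$ is normal, $v$ extends to a derivation
$\cO_S\to\cO_S(-\Theta)$.

\emph{Step 2: a $\bG_m$-action.}
Let $J$ be the identity component of the subgroup of $\Aut(S)$ which fixes
$\Theta$ pointwise. Its Lie algebra contains $v$, so $\dim J>0$. For
$x\in\Theta$, it acts faithfully on $\cO_{S,x}/\fm_x^j$ when $j\gg 0$. Thus $J$
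is linear, and so it contains a subgroup $\Gamma$ isomorphic to $\bG_a$ or
$\bG_m$. The group $\Gamma$ acts faithfully and has only countably many closed
subgroups, so a very general point has trivial stabilizer. Therefore
$$
\bC(S)=k(t),\qquad k=\bC(R),
$$
where $\Gamma$ fixes $k$ and acts by $t\mapsto t+c$ or by $t\mapsto ct$,
respectively.

An element of $\Gamma$ preserves $\dv\omega$, so it multiplies $\omega$ by a
constant. Taking the residue along a component of $\Theta$, we see that the
constant is $1$. Hence $\omega=dt\wedge\alpha$ or $\omega=(dt/t)\wedge\alpha$,
respectively, for a rational $(d-1)$-form $\alpha$ on $R$. The first form has a
double pole along $t=\infty$, which is impossible since $(S,\Theta)$ is lc.
Therefore
$$
\Gamma=\bG_m\qquad\text{and}\qquad\omega=\frac{dt}{t}\wedge\alpha .
$$

\emph{Step 3: the fixed divisors.}
Let $\nu$ be the valuation of $k(t)$ given by a component of $\Theta$. Since
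$\Gamma$ acts trivially on this component, a function of non-zero
$\Gamma$-weight cannot have valuation $0$. In particular, $\nu(t)\ne 0$. For
$b\in k^*$, the function $t^{\nu(b)}b^{-\nu(t)}$ has valuation $0$ and weight
$\nu(b)$, so $\nu(b)=0$. It follows that $\nu$ is the order of vanishing at
$t=0$ or at $t=\infty$.

Since $\Theta$ is disconnected, both valuations occur, and they give two
disjoint prime divisors whose union is $\Theta$. Both divisors have function
field $k$, and the residues of $\omega$ along them are $\alpha$ and $-\alpha$.
\end{proof}

\begin{prop}\label{link}
Let $(Z,E)$ be a dlt pair with a volume form, and let $T$ be a connected union
of projective components of $E$. Then any two minimal lc centers contained in
$T$ are linked.
\end{prop}

\begin{proof}
We use induction on $\dim Z$ and Remark \ref{adj}. Two components of $T$ which
meet contain a common minimal lc center. So we may assume that $T$ is a single
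component $S$. Let $(S,\Theta)$ be the pair given by adjunction. If $\Theta=0$,
as is the case when $\dim Z=1$, then $S$ contains no other lc center. Otherwise
the centers in question are the minimal lc centers of $(S,\Theta)$, with the
same volume forms up to sign. They are linked by the induction hypothesis if
$\Theta$ is connected, and by Lemma \ref{key} if it is not.
\end{proof}

\section{Characters and Boundedness}\label{se3}

In this section, we recall the sets which appear in the main theorem.

Let $W$ be a projective variety with canonical singularities and $K_W\sim 0$,
and let $\omega_W$ be a volume form of $(W,0)$. The group $\Bir(W,0)$ consists
of the \emph{B-birational} self-maps, that is, of those birational maps for
which the two pull-backs of $K_W$ to a common resolution agree. Equivalently,
$\sigma\in\Bir(W,0)$ if and only if
$$
\sigma^*\omega_W=\rho(\sigma)\,\omega_W
$$
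for a constant $\rho(\sigma)\in\bC^*$. The character $\rho$ has finite image
\cite[Theorem 14.10]{U}.

\begin{defn}[{cf.~\cite[Section 3]{F2}}]\label{sets}
Let $W$ run over all such varieties of dimension $l$.
\begin{itemize}
\item $I_l$ is the set of positive divisors of the numbers
$\lcm(2,|\rho(\Bir(W,0))|)$.
\item $I'_l$ is the set of orders of $\rho(g)$, where $g\in\Aut(W)$ has finite
order.
\end{itemize}
The statement $(F_l)$, resp.\ $(F'_l)$, is that $I_l$, resp.\ $I'_l$, is finite.
\end{defn}

Recent preprints give bounds for $\rho$ in every dimension; see \cite{O} and
\cite[Corollary 1.5]{HLS}. We do not use them. For Theorem \ref{thmi1} we need
only the following known values.

\begin{prop}\label{low}
We have $I_0=\{1,2\}$, $I_1=I'_1=\{1,2,3,4,6\}$, and
$$
I'_2=\{r\mid\varphi(r)\leq 20,\ r\ne 60\}.
$$
\end{prop}

\begin{proof}
The image of $\rho$ is trivial for a point, and it is cyclic of order $2$, $4$
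or $6$ for an elliptic curve. For $l=2$, an automorphism lifts to the minimal
resolution, which is an Abelian or a $K3$ surface. In the Abelian case $\rho(g)$
is an eigenvalue of an integral matrix of size $b_2=6$, so its order $r$
satisfies $\varphi(r)\leq 6$. For $K3$ surfaces, the orders which occur are
exactly those in the displayed set, by Nikulin \cite{N} and Machida--Oguiso
\cite{MO}.
\end{proof}

\section{Indices at lc centers}\label{se4}

In this section, $(P\in X,\Delta)$ is an $n$-dimensional lc pair with standard
coefficients, the point $P$ is an lc center, and $r$ is the index at $P$. We
assume the log MMP in dimension $n$, or appeal to Remark \ref{uncond}. If $n=1$,
then $r=1$ and there is nothing to prove. So let $n\geq 2$.

\begin{notation}[The index $1$ cover]\label{cover}
Write $K_X=\dv\theta$ for a rational $n$-form $\theta$. Shrink $X$ so that it is
affine, $P$ is its only zero dimensional lc center, and $r(K_X+\Delta)=\dv s$
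for a rational function $s$. By the minimality of $r$, the extension
$L=\bC(X)(s^{1/r})$ is cyclic of degree $r$. Let $g$ generate its Galois group,
and put $\omega=\theta/s^{1/r}$. Then
$$
g^*\omega=\zeta\omega,\qquad\zeta\text{ a primitive $r$-th root of unity.}
$$
Let $Y$ be the normalization of $X$ in $L$, and put $D=-\dv_Y\omega$. The pair
$(Y,D)$ is the \emph{index $1$ cover}.

There is only one point $Q\in Y$ over $P$. Indeed, let $a=bs^{i/r}$ be regular
on $Y$, where $b\in\bC(X)^*$ and $0<i<r$. Then $a^r\in\fm_P$, for otherwise
$i(K_X+\Delta)=-\dv b$ near $P$. So all these functions vanish over $P$, and
together with $\cO(X)$ they span $\cO(Y)$.

Let $F$ be a prime divisor over $X$. Its log discrepancy is
$A(F)=1+\ord_F\theta-(\ord_Fs)/r$. Let $\tilde F$ be a prime divisor over $Y$
lying above $F$, with ramification index $e$. By Kummer theory and the Hurwitz
formula,
\begin{equation}\label{eq2}
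e\text{ is the denominator of }A(F),\qquad 1+\ord_{\tilde F}\omega=e\,A(F).
\end{equation}
Thus $\ord_{\tilde F}\omega=0$ if $A(F)=1/m$, and $\ord_{\tilde F}\omega=-1$ if
$A(F)=0$. It follows that $D$ is reduced, that $(Y,D)$ is lc, and that the lc
centers of $(X,\Delta)$ are the images of those of $(Y,D)$.
\end{notation}

\begin{defn}[{\cite[Definition 4.12]{F2}}]\label{defofmu}
Let $U\to Y$ be a log resolution of $(Y,D)$. Then $\mu$ is the least dimension
of a compact lc center of $(U,-\dv_U\omega)$. Since $Y$ is affine, the compact
lc centers are those which lie over $Q$.
\end{defn}

\begin{rem}\label{mu}
It is well known that every log resolution, and every crepant dlt model, gives
the same number $\mu$. Here is the reason. Let $Z$ be such a model, and let $U$
be a log resolution dominating it. Every lc center on $U$ maps onto one on $Z$.
So it is enough to see that every lc center $W$ on $Z$ is the birational image
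of one on $U$. Near the generic point of $W$ the pair is snc. Choose a polar
component $S\supset W$ of $\omega$. Its strict transform $S_U$ is a polar
component of $\omega$ on $U$, and the birational morphism $S_U\to S$ identifies
the residues. If $W\ne S$, we repeat the argument with $S_U\to S$.
\end{rem}

\begin{prop}\label{equiv}
There is a projective birational morphism $f:Z\to Y$ such that
\begin{enumerate}
\item[(1)] $g$ acts on $Z$ as an automorphism,
\item[(2)] $(Z,E)$ is dlt, where $E=-\dv_Z\omega$, and
\item[(3)] $T=f^{-1}(Q)$ is a connected union of projective components of $E$,
and $g(T)=T$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $(X',\Delta')$ as in Lemma \ref{model}, and let $Z$ be the normalization of
$X'$ in $L$. Then (1) is clear. Since $\Delta'$ has standard coefficients,
\eqref{eq2} shows that $E$ is the reduced preimage of $\lfloor\Delta'\rfloor$,
that $(Z,E)$ is lc, and that its lc centers map onto lc centers of
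$(X',\Delta')$.

Let $X'_0$ be the open set on which $(X',\Delta')$ is snc and $\Delta'$ is
reduced. It meets every lc center. On $X'_0$, the divisor
$\dv s=r(K_{X'}+\Delta')$ is $r$ times a Cartier divisor, so $Z\to X'$ is
\'etale over $X'_0$. Hence $(Z,E)$ is snc on an open set which meets every lc
center. This proves (2).

The set $T$ is the preimage of ${f'}^{-1}(P)$ under the quotient map
$Z\to X'=Z/\langle g\rangle$. So it is $g$-stable, and it is a union of
components of $E$ by Lemma \ref{model} (2). Being a fiber of $f$, it is
projective, and connected by Zariski's Main Theorem.
\end{proof}

We can now prove the main theorem, which contains Theorem \ref{thmi2}.

\begin{thm}\label{mainthm}
There exist a $\mu$-dimensional projective variety $W$ with canonical
singularities and $K_W\sim 0$, and an element $\sigma\in\Bir(W,0)$, such that
$\rho(\sigma)=\pm\zeta$. If $\mu=n-1$, then we can take for $\sigma$ an
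automorphism of finite order with $\rho(\sigma)=\zeta$. Consequently,
$$
\begin{cases}
r\in I_\mu & \text{if }\ \mu\leq n-2,\\
r\in I'_{n-1} & \text{if }\ \mu=n-1.
\end{cases}
$$
\end{thm}

\begin{proof}
Let $W\subset T$ be a minimal lc center of $(Z,E)$. By Remark \ref{adj}, it has
canonical singularities and $K_W\sim 0$. By Proposition \ref{link}, all the
minimal lc centers in $T$ are linked. In particular they have the same
dimension, so $\dim W=\mu$ by Remark \ref{mu}.

The image $W'=g(W)$ is also a minimal lc center in $T$. Taking residues in
$g^*\omega=\zeta\omega$, we get $g^*\omega_{W'}=\pm\zeta\omega_W$. Choose a
birational map $\psi:W'\dashrightarrow W$ with $\psi^*\omega_W=\pm\omega_{W'}$,
and put $\sigma=\psi\circ g|_W$. Then
$$
\sigma^*\omega_W=\pm\zeta\,\omega_W .
$$
Hence $\zeta^m=1$ for $m=\lcm(2,|\rho(\Bir(W,0))|)$. So $r$ divides $m$, and
$r\in I_\mu$.

Suppose that $\mu=n-1$. Then $W$ is a component of $E$, and by minimality it
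meets no other component. Since $T$ is connected, $T=W$. Thus $\sigma=g|_W$ is
an automorphism of finite order. The residue along a divisor has no sign
ambiguity, so $\rho(\sigma)=\zeta$ and $r\in I'_{n-1}$.
\end{proof}

\begin{cor}\label{maincor}
Let $n=2$ or $3$. Then
$$
\begin{cases}
r\in\{1,2\} & \text{if }\ \mu=0,\\
r\in\{1,2,3,4,6\} & \text{if }\ \mu=1,\\
\varphi(r)\leq 20\text{ and }r\ne 60 & \text{if }\ \mu=2.
\end{cases}
$$
If $P$ lies on an lc center of positive dimension, then $\mu\leq n-2$, and so
$r\in\{1,2,3,4,6\}$.
\end{cor}

\begin{proof}
The list follows from Theorem \ref{mainthm} and Proposition \ref{low}. An lc
center of positive dimension through $P$ is the image of an lc center of $(Z,E)$
which meets $T$ and is not contained in $T$. This cannot happen if $\mu=n-1$,
since $T$ is then a component of $E$ which meets no other component.
\end{proof}

\section{Examples}\label{se5}

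The first example is the usual cone construction. With Proposition \ref{low}, it
shows that all the values in Theorem \ref{thmi1} occur. Ishii \cite[Theorem
4.15]{I} realizes them even by isolated singularities with $\Delta=0$.

\begin{exmp}\label{cone}
Let $W$ be as in Section \ref{se3}, with $\dim W\geq 1$, and let $g\in\Aut(W)$
have finite order. Choose a $\langle g\rangle$-linearized ample line bundle
$\mathcal L$, and let $C=\Spec\bigoplus_{j\geq 0}H^0(W,\mathcal L^j)$. If $t$ is
a fiber coordinate of $\mathcal L^{-1}$, then $\omega=(dt/t)\wedge\omega_W$ is a
volume form of $(C,0)$, and $g^*\omega=\rho(g)\omega$. The total space of
$\mathcal L^{-1}$ with its zero section is a crepant plt model of $C$. So $C$ is
lc and its vertex is an lc center.

Let $X=C/\langle g\rangle$, let $\Delta$ be the branch divisor with its standard
coefficients, and let $P$ be the image of the vertex. Then $(X,\Delta)$ is lc
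and $P$ is an lc center. The divisor $m(K_X+\Delta)$ is Cartier at $P$ if and
only if $\cO_C(mK_C)$ has a $g$-invariant generator at the vertex, that is, if
and only if $\rho(g)^m=1$. So the index is the order of $\rho(g)$.
\end{exmp}

The second example shows that the sign in Theorem \ref{mainthm} is necessary.

\begin{exmp}
The involution $(x,y)\mapsto(y,x)$ of $\bC^2$ changes the sign of
$(dx/x)\wedge(dy/y)$. In the coordinates $a=x+y$ and $b=xy$, the quotient pair
is $\bigl(\bC^2,(b=0)+\frac12(a^2=4b)\bigr)$. At the origin it has $r=2$ and
$\mu=0$, whereas $\rho$ is trivial for a point.
\end{exmp}

\section{Appendix}\label{se6}

Fujino also states the theorem for analytic germs, with the log MMP understood
for spaces projective over a germ \cite[Theorem 6.1]{F2}. Our proof applies
under the same convention. Let $X$ be a Stein neighborhood of $P$, which we
shrink when necessary. Lemma \ref{model} uses only resolution of singularities,
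Bertini's theorem, the negativity lemma and the log MMP over $X$. In Section
\ref{se4}, we take $\theta$ and $s$ meromorphic, and $Y$ and $Z$ are the
normalized covers of $X$ and $X'$ defined by $s^{1/r}$. The computations made
there are local and do not change.

In Proposition \ref{link}, the space $Z$ enters only through adjunction to the
components of $T$. These components are projective, so the residues of $\omega$
on them are rational forms. The rest of the induction, Lemma \ref{key} and
Section \ref{se3} therefore concern only projective varieties, and they apply
as they stand.

\end{document}
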